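\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Asymptotic lifting by averaging]{Asymptotic lifting of completely positive maps by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forough, Gardella and Thomsen proved that a completely positive contraction from a separable $C^*$-algebra into a quotient has a continuous path of lifts which is asymptotically linear and completely positive, and which asymptotically inherits order zero and equivariance under a second countable locally compact group. We give a short proof of their theorem in full. The lifts are $\Theta_t(s)=(1-e_t)\ell(s)(1-e_t)$, where $\ell$ is any continuous self-adjoint lift and the $e_t$ are the Ces\`aro means of a sufficiently sparse approximate unit. Beyond first facts about $C^*$-algebras, the proof uses only the Bartle--Graves theorem. One extra term in the formula gives the unital version.
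\end{abstract}

\maketitle

\section{Introduction}

Many arguments with $C^*$-algebras require a map into a quotient to be lifted without losing too much of its structure. This note concerns completely positive maps in the presence of a group action.

Throughout, $G$ is a second countable locally compact group. A \emph{$G$-algebra} is a $C^*$-algebra with a point-norm continuous action of $G$ by automorphisms, written $a\mapsto g\cdot a$. Given an equivariant surjective $*$-homomorphism $q\colon A\to B$ of $G$-algebras and a map $\psi\colon S\to B$, a \emph{lift} of $\psi$ is any map $\ell$, linear or not, with $q\circ\ell=\psi$:
\[
\xymatrix{ & A\ar[d]^-{q}\\ S\ar[r]_-{\psi}\ar@{-->}[ur]^-{\ell} & B.}
\]
Nuclear completely positive contractions on separable $C^*$-algebras have completely positive lifts by the Choi--Effros theorem \cite{CE}, and Anderson \cite{An} showed that nuclearity cannot simply be dropped. Forough, Gardella and Thomsen \cite{FGT} discovered that there is no obstruction if the algebraic conditions are only required asymptotically.

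We use their terminology. A map $\theta\colon S\to A$ is \emph{self-adjoint} if $\theta(s^*)=\theta(s)^*$ for all $s$, and $\theta^{(n)}$ denotes its entrywise extension to $M_n(S)$. A \emph{continuous path} is an equicontinuous family of maps $\Theta_t\colon S\to A$, $t\in[1,\infty)$, such that $t\mapsto\Theta_t(s)$ is continuous for each $s$. It is \emph{asymptotically linear} if
\[
\Theta_t(\lambda s+\mu s')-\lambda\Theta_t(s)-\mu\Theta_t(s')\to0
\qquad(s,s'\in S,\ \lambda,\mu\in\C).
\]
It is \emph{asymptotically completely positive} if, in addition, each $\Theta_t$ is self-adjoint and the negative part $\Theta_t^{(n)}(s)^-$ tends to $0$ for all $n$ and all positive $s\in M_n(S)$. Limits in $t$ are always taken in norm as $t\to\infty$. The following statement combines Theorem~A and Theorem~3.2 of \cite{FGT}.

\begin{thmintro}[Forough--Gardella--Thomsen]\label{thmA}
Let $q\colon A\to B$ be an equivariant surjective $*$-homomorphism of $G$-algebras with kernel $I$, let $S$ be a separable $G$-algebra, and let $\psi\colon S\to B$ be a completely positive linear contraction. Then $\psi$ has a continuous path of lifts $\Theta_t\colon S\to A$ such that:
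\begin{itemize}
\item[(a)] $(\Theta_t)$ is asymptotically linear and asymptotically completely positive;
\item[(b)] $\|\Theta_t^{(n)}(s)\|\to\|\psi^{(n)}(s)\|$ for all $n\in\N$ and $s\in M_n(S)$;
\item[(c)] for all $s,s'\in S$, uniformly for $g,h$ in compact subsets of $G$,
\[
\|g\cdot\Theta_t(s)-\Theta_t(h\cdot s')\|\to\|g\cdot\psi(s)-\psi(h\cdot s')\|;
\]
\item[(d)] for each $s\in S$, the maps $g\mapsto g\cdot\Theta_t(s)$, $t\geq1$, are equicontinuous;
\item[(e)] $\|\Theta_t(s)\Theta_t(s')\|\to\|\psi(s)\psi(s')\|$ for all $s,s'\in S$;
\item[(f)] if $I$ is $\sigma$-unital, then $\Theta_t(s)x\to0$ for all $s\in S$ and $x\in I$.
\end{itemize}
If $\psi$ has a completely positive linear lift, then every $\Theta_t$ can moreover be taken linear and completely positive, and contractive if that lift is.
\end{thmintro}

By (b) the path is asymptotically completely contractive. The map $\psi$ need not be equivariant or of order zero; when it has one of these properties, (c) or (e) says that the path has it asymptotically.

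We also recover the unital version, Proposition~3.1 of \cite{FGT}. We leave out the case $I=0$, in which there is nothing to lift.

\begin{thmintro}\label{thmB}
In the setting of Theorem~\ref{thmA}, suppose that $A$, $S$ and $\psi$ are unital, that $I\neq0$, and that $\chi$ is a $G$-invariant state on $S$. Then $\psi$ has a continuous path of unital lifts $\Phi_t$ which satisfies \textup{(a)} and \textup{(d)}, satisfies \textup{(e)} for $s,s'\in\ker\chi$, and has the following properties:
\begin{itemize}
\item[(b$'$)] $\|\Phi_t^{(n)}(s)\|\to\max\{\|\psi^{(n)}(s)\|,\|\chi^{(n)}(s)\|\}$ for all $n\in\N$ and $s\in M_n(S)$;
\item[(c$'$)] for all $s,s'\in S$, uniformly for $g,h$ in compact subsets of $G$,
\[
\|g\cdot\Phi_t(s)-\Phi_t(h\cdot s')\|\to\max\{\|g\cdot\psi(s)-\psi(h\cdot s')\|,|\chi(s-s')|\};
\]
\item[(f$'$)] if $I$ is $\sigma$-unital, then $\Phi_t(s)x\to\chi(s)x$ for all $s\in S$ and $x\in I$.
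\end{itemize}
If $\psi$ has a unital completely positive linear lift, then every $\Phi_t$ can moreover be taken linear and completely positive.
\end{thmintro}

The proof in \cite{FGT} passes to a Calkin algebra through the Busby invariant, builds lifts as infinite sums with good behaviour on countable dense sets, and extends them through the quotient of an algebra of paths. It relies on Kasparov's quasi-invariant approximate units \cite{Ka} and on a theorem of L.~Brown about continuity of actions in extensions.

The closest work to ours is the shorter proof of Shulman \cite{Sh}, which includes an equivariant version. She first lifts $*$-homomorphisms on cones to asymptotic homomorphisms. This uses a presentation of the cone by homogeneous relations, Davidson's order lifting theorem, quasicentral approximate units, and a continuous section of a quotient of a path algebra. The lift of $\psi$ is then the composition of an order zero map with a corner of an asymptotic homomorphism, a factorization that we do not address.

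The proof below needs no Calkin algebras, cones, dilations or path algebras, and it does not take the existence of quasicentral approximate units as an input. It has three steps.

\begin{enumerate}
\item[\textbf{Step 1:}] Thin out an approximate unit so that the relevant automorphisms, whether inner or given by $G$, move each term almost below the next one. The Ces\`aro means $e_t$ are then almost central and almost invariant, because an average hardly changes under a shift by one place. This is Lemma~\ref{lem:average}.
\item[\textbf{Step 2:}] With $f_t=1-e_t$, observe that $\|f_taf_t\|\to\|q(a)\|$. This is Lemma~\ref{lem:norm}.
\item[\textbf{Step 3:}] Take one continuous self-adjoint lift $\ell$ and set $\Theta_t(s)=f_t\ell(s)f_t$. Each property of $\Theta_t$ is read off from Step~2 for a suitable $a$. This is Section~\ref{sec:lifts}.
\end{enumerate}

The ingredients have a long history. The conclusion of Lemma~\ref{lem:average} is due to Arveson \cite{Ar} and Akemann--Pedersen \cite{AP} without the group, and to Kasparov \cite[Lemma~1.4]{Ka} with it. It is usually proved by Hahn--Banach separation. The averaging used here adapts the folklore construction of quasicentral approximate units for the compact operators from a rapidly increasing chain of projections. Lemma~\ref{lem:norm} is a standard formula for quotient norms. Cutting down by a quasicentral approximate unit goes back to \cite{Ar}, underlies the Connes--Higson construction \cite{CH}, and is applied in \cite{Sh} to lifts of the generators of a cone. Finally, our formula is an asymptotic form of the order zero splitting $q(a)\mapsto(1-e)a$ for $\sigma$-ideals, due to Kirchberg \cite{Ki} and, with a group action, to Szab\'o \cite[Proposition~4.5]{Sz}. The point of this note is that the cut-down, applied directly to a single nonlinear lift, already proves the whole theorem.

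\section{Averaging approximate units}\label{sec:units}

In this section $D$ is a separable unital $G$-algebra and $J$ is a closed $G$-invariant ideal in $D$. In inequalities, scalars stand for multiples of the unit.

\begin{lemma}\label{lem:average}
There is a norm-continuous path $(f_t)_{t\geq1}$ of positive contractions in $D$ with $1-f_t\in J$ such that:
\begin{itemize}
\item[(i)] $f_tx\to0$ for all $x\in J$;
\item[(ii)] $f_ta-af_t\to0$ for all $a\in D$;
\item[(iii)] $g\cdot f_t-f_t\to0$ uniformly for $g$ in compact subsets of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose symmetric compact sets $K_1\subseteq K_2\subseteq\cdots$ whose interiors cover $G$, and a dense sequence $(u_j)$ in the unitary group of $D$. Let $\Sigma_n$ consist of the automorphisms of $D$ given by the elements of $K_n$, together with $\Ad(u_j)$ and $\Ad(u_j^*)$ for $j\leq n$. The sets $\Sigma_n$ increase and are closed under inverses, and $\{\beta(x):\beta\in\Sigma_n\}$ is a compact subset of $J$ for each $x\in J$.

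Let $(v_k)_{k\in\N}$ be an approximate unit of positive contractions for $J$. Then $v_kyv_k\to y$ uniformly for $y$ in compact subsets of $J$. So, given $\varepsilon>0$ and a compact set $C$ of positive contractions in $J$, all large $k$ satisfy
\[
y\leq v_kyv_k+\varepsilon\leq v_k+\varepsilon\qquad(y\in C).
\]
Taking $C=\{\beta(w_n):\beta\in\Sigma_n\}$ at the $n$-th stage, we choose recursively a subsequence $(w_n)_{n\geq1}$ of $(v_k)$ with
\begin{equation}\label{eq:shift}
\beta(w_n)\leq w_{n+1}+2^{-n}\qquad(\beta\in\Sigma_n).
\end{equation}
For $t\geq1$, set
\[
e_t=\frac1t\int_0^t w_{\lceil r\rceil}\,dr
\qquad\text{and}\qquad f_t=1-e_t.
\]
The $e_t$ form a continuous path of positive contractions in $J$. For $x\in J$ we have $w_nx\to x$, and hence $e_tx\to x$. This is (i).

Fix $m\in\N$ and $\beta\in\Sigma_m$. Use \eqref{eq:shift} for $n\geq m$, and the trivial inequality $\beta(w_n)\leq w_{n+1}+1$ for $n<m$. The errors add up to at most $m$, so integration gives
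\[
t\,\beta(e_t)\leq\int_1^{t+1}w_{\lceil r\rceil}\,dr+m\leq t\,e_t+1+m.
\]
Thus $\beta(e_t)-e_t\leq(m+1)/t$. The same holds for $\beta^{-1}$, and applying $\beta$ to that inequality gives $e_t-\beta(e_t)\leq(m+1)/t$. Therefore
\[
\|\beta(f_t)-f_t\|\leq\frac{m+1}{t}\qquad(\beta\in\Sigma_m,\ t\geq1).
\]
This proves (iii), since every compact subset of $G$ lies in some $K_m$. It also proves (ii) for $a=u_j$, and hence for all $a$, since the $u_j$ span a dense subspace of $D$.
\end{proof}

We regard $f_t$ also as the diagonal matrix $f_t\otimes1_n\in M_n(D)$. By (i), $f_tx\to0$ for all $x\in M_n(J)$.

\begin{lemma}\label{lem:norm}
Let $q$ be a $*$-homomorphism on $D$ with kernel $J$, and let $k,n\geq1$. Then
\[
\|f_t^kaf_t^k\|\to\|q^{(n)}(a)\|,
\]
uniformly for $a$ in compact subsets of $M_n(D)$.
\end{lemma}

\begin{proof}
Since $f_t^kaf_t^k-a\in M_n(J)$, we have
\[
\|q^{(n)}(a)\|\leq\|f_t^kaf_t^k\|\leq\|a+x\|+\|f_tx\|\qquad(x\in M_n(J)).
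\]
The last term tends to $0$, and the infimum of $\|a+x\|$ over $x$ is $\|q^{(n)}(a)\|$. This gives pointwise convergence. It is uniform on compact sets because the functions $a\mapsto\|f_t^kaf_t^k\|$ are all $1$-Lipschitz.
\end{proof}

\section{The asymptotic lifts}\label{sec:lifts}

The one outside result that we need is the Bartle--Graves theorem \cite{BG}: \emph{a bounded linear surjection between Banach spaces has a continuous, not necessarily linear, right inverse.}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $\psi$ has a completely positive linear lift, let $\ell$ be that lift. Otherwise, take a continuous right inverse $\sigma$ of $q$ and set
\[
\ell(s)=\tfrac12\big(\sigma(\psi(s))+\sigma(\psi(s^*))^*\big).
\]
In both cases $\ell\colon S\to A$ is a continuous self-adjoint lift of $\psi$.

If $A$ is not unital, adjoin a unit to $A$ and a new unit to $B$, and extend $q$ and the actions unitally; the kernel of $q$ is still $I$. Fix $d\in I$, strictly positive if $I$ is $\sigma$-unital. Let $D$ be the $C^*$-algebra generated by $1$, $G\cdot\ell(S)$ and $G\cdot d$. It is $G$-invariant, and it is separable because $G$ and $S$ are separable and $\ell$ is continuous. Apply Lemma~\ref{lem:average} to $J=D\cap I$ and define
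\[
\Theta_t(s)=f_t\,\ell(s)\,f_t\in A.
\]
Each $\Theta_t$ is self-adjoint, and it lifts $\psi$ because $q(f_t)=1$. These maps form a continuous path, since $t\mapsto f_t$ is continuous and
\[
\|\Theta_t(s)-\Theta_t(s')\|\leq\|\ell(s)-\ell(s')\|.
\]
If $\ell$ is linear and completely positive, then so is $\Theta_t$, and $\|\Theta_t\|\leq\|\ell\|$. It remains to check (a)--(f).

(a) Asymptotic linearity is Lemma~\ref{lem:norm} for $a=\ell(\lambda s+\mu s')-\lambda\ell(s)-\mu\ell(s')\in J$. Next, let $s\in M_n(S)$ be positive. Then $a=\ell^{(n)}(s)$ is self-adjoint and $q^{(n)}(a^-)=\psi^{(n)}(s)^-=0$. Since $\Theta_t^{(n)}(s)=f_taf_t\geq-f_ta^-f_t$, we get
\[
\|\Theta_t^{(n)}(s)^-\|\leq\|f_ta^-f_t\|\to0.
\]

(b) This is Lemma~\ref{lem:norm} for $a=\ell^{(n)}(s)$.

(c) Put $a_{g,h}=g\cdot\ell(s)-\ell(h\cdot s')\in D$. Then
\[
\big\|g\cdot\Theta_t(s)-\Theta_t(h\cdot s')-f_ta_{g,h}f_t\big\|
\leq2\|\ell(s)\|\,\|g\cdot f_t-f_t\|.
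\]
Let $g$ and $h$ range over a compact set. The right side tends to $0$ uniformly by Lemma~\ref{lem:average}(iii). The elements $a_{g,h}$ range over a compact subset of $D$, so Lemma~\ref{lem:norm} shows that $\|f_ta_{g,h}f_t\|$ tends uniformly to $\|q(a_{g,h})\|=\|g\cdot\psi(s)-\psi(h\cdot s')\|$.

(d) The action is isometric, so it is enough to work at the identity of $G$. Let $K$ be a compact neighbourhood of the identity and let $\varepsilon>0$. By (c) there is $T$ such that
\[
\|g\cdot\Theta_t(s)-\Theta_t(s)\|\leq\|g\cdot\psi(s)-\psi(s)\|+\varepsilon
\qquad(g\in K,\ t\geq T).
\]
The set $\{\Theta_t(s):1\leq t\leq T\}$ is compact. Hence, for $g$ near the identity, the left side is at most $2\varepsilon$ for all $t\geq1$.

(e) By Lemma~\ref{lem:average}(ii),
\[
\Theta_t(s)\Theta_t(s')-f_t^2\,\ell(s)\ell(s')\,f_t^2\to0.
\]
Now apply Lemma~\ref{lem:norm} with $k=2$ and $a=\ell(s)\ell(s')$.

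(f) Since $d\in J$, we have $f_td\to0$. Hence $f_tx\to0$ for all $x\in\overline{dI}=I$, and $\|\Theta_t(s)x\|\leq\|\ell(s)\|\,\|f_tx\|\to0$.
\end{proof}

\begin{remark}
The argument for (e) works for any noncommutative $*$-polynomial $p$ that is homogeneous of degree $k\geq1$, and gives
\[
\|p(\Theta_t(s_1),\dots,\Theta_t(s_r))\|\to\|p(\psi(s_1),\dots,\psi(s_r))\|.
\]
Also, $\Theta_t$ is positive or contractive whenever $\ell$ is. Shulman \cite{Sh} shows that $\sigma$ can be chosen self-adjoint, positive and contractive. With that choice one recovers her refinement that the lifts can be taken exactly positive and contractive.
\end{remark}

\section{Unital lifts and amenable groups}\label{sec:unital}

For a unital $\ell$ we have $\Theta_t(1)=f_t^2$. An invariant state lets us put back the missing part $1-f_t^2$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Replacing $\ell(s)$ by $\ell(s)+\chi(s)(1-\ell(1))$, we may assume that the continuous self-adjoint lift $\ell$ is unital. If a unital completely positive linear lift exists, we take $\ell$ to be that lift. Carry out the construction of Section~\ref{sec:lifts} with $\|d\|=1$, and set
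\[
\Phi_t(s)=\Theta_t(s)+\chi(s)(1-f_t^2).
\]
The added term is a completely positive linear contraction into $I$. It depends continuously on $t$ and vanishes on $\ker\chi$. So $(\Phi_t)$ is a continuous path of unital lifts satisfying (a), and (e) on $\ker\chi$, and it consists of completely positive linear maps when $\ell$ is such a map. Property (f$'$) follows from $f_tx\to0$, as in (f).

For the remaining properties we use the following variant of Lemma~\ref{lem:norm}: uniformly for $(a,z)$ in compact subsets of $M_n(D)\times M_n(\C)$,
\begin{equation}\label{eq:max}
\|f_taf_t+z(1-f_t^2)\|\to\max\{\|q^{(n)}(a)\|,\|z\|\}.
\end{equation}
To prove it, write $b_t=f_taf_t+z(1-f_t^2)$. The row $R_t=\big(f_t,\ (1-f_t^2)^{1/2}\big)$ has norm one, and for $x\in M_n(J)$ we have $b_t=R_t\operatorname{diag}(a+x,z)R_t^*-f_txf_t$. Hence
\[
\limsup_{t\to\infty}\|b_t\|\leq\max\{\|a+x\|,\|z\|\},
\]
and we may take the infimum over $x$. Conversely, $q^{(n)}(b_t)=q^{(n)}(a)$ and $b_t(d\otimes1_n)\to d\otimes z$, so $\liminf_t\|b_t\|$ is at least $\|q^{(n)}(a)\|$ and at least $\|z\|$. Uniformity again follows from a Lipschitz bound independent of $t$.

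Now (b$'$) is \eqref{eq:max} for $a=\ell^{(n)}(s)$ and $z=\chi^{(n)}(s)$. Since $\chi$ is invariant, $g\cdot\Phi_t(s)-\Phi_t(h\cdot s')$ differs from
\[
f_ta_{g,h}f_t+\chi(s-s')(1-f_t^2)
\]
by at most $2(\|\ell(s)\|+\|s\|)\|g\cdot f_t-f_t\|$ in norm. So (c$'$) follows from \eqref{eq:max} and Lemma~\ref{lem:average}(iii). Finally, (d) follows from (c$'$) with $s'=s$, exactly as it followed from (c).
\end{proof}

If $G$ is amenable, then it fixes a point in the state space of every nonzero unital $G$-algebra, so the state $\chi$ always exists. Taking $\psi=\mathrm{id}_B$ then gives unital asymptotically equivariant sections of $q$ whenever $A$ is unital and $B$ is separable. This is the lifting statement in the characterization of amenability in \cite[Theorem~4.1]{FGT}. The converse is proved there by a short argument that does not involve the construction of lifts.

\end{document}
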